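\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sa}{S_{\mathrm{add}}}
\newcommand{\Sn}{S_{\mathrm{nod}}}
\newcommand{\Sc}{S_{\mathrm{crit}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Branched connections on surfaces]{The compact complex surfaces with a branched projective connection}
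\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact complex surfaces that carry a branched holomorphic projective connection, and those that carry a flat one. A non-projective surface carries a flat one if and only if its minimal model has Euler characteristic zero. Without flatness two further classes of elliptic surfaces appear. We also give the classification of non-projective surfaces with a branched affine connection.

As a consequence, the existence of a branched projective or affine connection does not imply the existence of a flat one. This answers questions of Biswas and Dumitrescu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic affine and projective connections on compact complex surfaces are rare. The surfaces that carry them were listed by Inoue, Kobayashi and Ochiai (\cite{IKO}, \cite{KO}, see also \cite{Kl}), and each surface on these lists also carries a flat connection of the same type. Extending a notion of Mandelbaum for curves (\cite{Man}), Biswas and Dumitrescu allowed the connections to be \emph{branched} along a divisor (\cite{BD1}). We recall the definition in Section~\ref{sec:euler}. They observed that every projective surface has a flat branched projective connection, given by a finite map to~$\bP^2$. They also proved that a non-projective K3 surface has no branched projective connection.

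The classification of surfaces with a branched connection is stated as an open problem in \cite{BD2}. So is the question whether such a surface always has a flat connection of the same type, which for projective connections appears already in \cite{BD1}. This paper gives the classification for projective connections and answers the question for both types.

By the above, only non-projective surfaces have to be considered. The flat case depends only on the topological Euler characteristic~$e$, which is non-negative for these surfaces.

\begin{theorem}\label{thm:flat}
A non-projective compact complex surface has a flat branched projective connection if and only if its minimal model~$X$ has $e(X)=0$.
\end{theorem}

To state the general result we need the standard invariants of a minimal elliptic surface $f\colon X\to C$. We let $\lambda=(R^1f_*\cO_X)^\vee$ be the Hodge bundle and $j$ the $j$-invariant of the fibers. We let $R$ be the reduced divisor of points with a multiple fiber. Among the remaining points of~$C$ we define three reduced divisors:
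\begin{itemize}
\item $\Sn$ consists of the points with a fiber of type $I_b$, $b\geq1$;
\item $\Sa$ consists of the points with any other singular fiber (an \emph{additive} fiber);
\item if $j$ is non-constant, $\Sc$ consists of the points with a smooth fiber whose Kodaira--Spencer class vanishes.
\end{itemize}

\begin{theorem}\label{thm:proj}
Consider a non-projective compact complex surface whose minimal model~$X$ has $e(X)>0$. It has a branched projective connection if and only if $X$ is elliptic and one of the following holds.
\begin{itemize}
\item[(i)] The function $j$ is constant and $H^0\bigl(C,K_C^{2}\otimes\lambda(R-\Sa)\bigr)\neq0$.
\item[(ii)] The function $j$ is non-constant and
\[H^0\bigl(C,K_C\otimes\lambda(-2\Sa-\Sn-\Sc)\bigr)\neq0\,.\]
\end{itemize}
\end{theorem}

Condition (ii) asks for a holomorphic two-form on~$X$ that vanishes along prescribed fibers. For affine connections we use the base orbifold~$\cC$ of~$f$, see Section~\ref{sec:ell} for the conventions. If $j$ is constant we write $M=\lambda^{-1}(\Sa)$. Effective divisors are allowed to be zero.

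\begin{theorem}\label{thm:aff}
Consider a non-projective compact complex surface with minimal model~$X$.
\begin{itemize}
\item[(i)] If $e(X)=0$, it has a branched affine connection if and only if $K_X$ is equal in $H^2(X,\bR)$ to the class of an effective divisor. In this case it has a flat one.
\item[(ii)] If $e(X)>0$, it has a branched affine connection if and only if $X$ is elliptic with constant~$j$ and there is an effective divisor~$Z$ on~$\cC$ with
\[\deg Z=\deg K_\cC-2\deg M\qquad\text{and}\qquad H^0(\cC,M(Z))\neq0\,.\]
It never has a flat one.
\end{itemize}
\end{theorem}

We do not classify the projective surfaces with a branched affine connection. Table~\ref{tab} evaluates the three theorems on a series of double covers~$X_g$ of a non-projective Kummer surface, described in Section~\ref{sec:ex}.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
genus $g$ of the base & $0,1$ & $2,3,4$ & $\geq5$\\
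\hline
branched projective connection & no & yes & yes\\
branched affine connection & no & no & yes\\
flat connection of either type & no & no & no\\
\hline
\end{tabular}
\medskip
\caption{Branched connections on the surfaces $X_g$}\label{tab}
\end{table}

\begin{cor}\label{cor:no}
There are compact complex surfaces that have a branched affine connection, hence a branched projective connection, but no flat connection of either type.
\end{cor}

\medskip
\paragraph{\bf Normal connections.} The definition in \cite{BD1} puts no condition on the curvature. Under Cartan's normalization the answer to the question changes.

\begin{theorem}\label{thm:normal}
A compact complex surface with a normal branched projective connection has a flat branched projective connection. A non-projective one with a torsion-free branched affine connection has a flat branched affine connection.
\end{theorem}

\medskip
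\paragraph{\bf Organization and strategy of proof.} A branched projective connection comes with an Euler sequence, whose quotient agrees with the tangent bundle outside the branch divisor. In the unbranched case this gives the identity $c_1^2=3c_2$ used in \cite{KO}. In Section~\ref{sec:euler} we combine the branched version of this identity with an inequality of B\u{a}nic\u{a} and Le~Potier. This reduces all statements to minimal surfaces. It also excludes class~VII surfaces with $b_2>0$, without using any classification of them.

Section~\ref{sec:ell} collects background on elliptic surfaces and Section~\ref{sec:flat} proves Theorem~\ref{thm:flat}. In Section~\ref{sec:local} we write a branched connection on an elliptic surface in terms of the periods of the fibers. (Meromorphic affine connections on these surfaces were studied by Garcia \cite{Ga}. Here the poles are restricted by the requirement that the connection be holomorphic on a larger bundle.) Sections~\ref{sec:const} and~\ref{sec:nonconst} derive the conditions in Theorems~\ref{thm:proj} and~\ref{thm:aff} from the resulting equations, and construct connections from the uniformization of~$\cC$. Section~\ref{sec:normal} proves Theorem~\ref{thm:normal}.

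\section{Branched connections via the Euler sequence}\label{sec:euler}

All bundles and connections are holomorphic. We refer to \cite{BHPV} for the classification of surfaces.

\subsection{Definitions}

A \emph{$\PGL$-connection} on a vector bundle is given by local connections that agree up to scalar one-forms. It induces a connection on the endomorphism bundle, and it lifts to a connection wherever the determinant is trivial. The second fundamental form of a subbundle is well-defined. The subbundle is \emph{parallel} if this form vanishes.

A \emph{branched projective connection} on a surface~$X$ consists of a rank three bundle~$\cH$ with a $\PGL$-connection~$\nabla$ and an exact sequence of bundles
\begin{equation}\label{eq:euler}
0\longrightarrow\cO_X\longrightarrow\cH\longrightarrow\cQ\longrightarrow0\,,
\end{equation}
such that the second fundamental form $\phi\colon T_X\to\cQ$ is generically an isomorphism. We call the last condition \emph{transversality}. The \emph{branch divisor}~$D$ is the zero divisor of $\det\phi$, so $c_1(\cQ)=D-K_X$.

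The stabilizer of a point of~$\bP^2$ in $\PGL_3$ is isomorphic to the stabilizer of a non-zero vector in $\GL_3$. These data are therefore the same as a $\bP^2$-bundle with a connection and a generically transverse section, that is, a branched Cartan geometry modeled on~$\bP^2$ in the sense of \cite{BD1}. A flat one is given by local maps to~$\bP^2$, generically of rank two, that differ by projective transformations.

A \emph{branched affine connection} is a rank two bundle~$V$ with a connection and a map $\phi\colon T_X\to V$ that is generically an isomorphism. Its torsion is $d^\nabla\phi$. It is \emph{flat} if curvature and torsion vanish, that is, if it is given by local maps to~$\bC^2$ that differ by affine transformations. It defines a branched projective connection on $\cH=\cO_X\oplus V$, with $\nabla1=\phi$ and $V$ parallel. This construction preserves flatness.

We will use repeatedly that a bundle with a connection on a compact surface has $c_1=0$ in $H^2(X,\bR)$. Indeed, this real class is represented by a holomorphic two-form~$\Omega$, so $\int\Omega\wedge\overline\Omega=\int\Omega\wedge\Omega=0$.

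\subsection{Chern classes and minimal models}

Let $X$ be compact and non-projective. Then $L^2\leq0$ for every line bundle~$L$. Hence a line bundle with $L^2=0$ is orthogonal to all line bundles, and we call it \emph{null}. Moreover, every rank two bundle on~$X$ satisfies $4c_2\geq c_1^2$ by \cite{BL}.

\begin{prop}\label{prop:null}
For a branched projective connection on~$X$ the bundle $\det\cQ$ is null. Every complete flag of saturated subsheaves of~$\cH$ consists of subbundles, and its graded pieces are null.
\end{prop}

\begin{proof}
The curvature of $\End\cH$ has type $(2,0)$, so
\[0=c_2(\End\cH)=6c_2(\cQ)-2c_1(\cQ)^2\,.\]
Consequently $0\leq4c_2(\cQ)-c_1(\cQ)^2=\frac13c_1(\cQ)^2\leq0$, which is the first claim.

The graded pieces of a flag have the form $L_i\otimes I_i$, where $L_i$ is a line bundle and $I_i$ is an ideal of finite colength~$\ell_i$. Then
\[0=c_2(\End\cH)=-\sum_{i<j}(L_i-L_j)^2+6\sum_i\ell_i\,.\]
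All terms are non-negative and thus zero. The sum of the~$L_i$ is null as well, so each $L_i$ is null.
\end{proof}

\begin{cor}\label{cor:min}
Every branched projective or affine connection on~$X$ is pulled back from the minimal model.
\end{cor}

\begin{proof}
Let $E$ be a $(-1)$-curve. The bundle $\End\cH|_E$ has a connection and is thus trivial. Since $\cH|_E$ has degree zero, it is trivial too. Hence $\cH$ descends to the blow-down, together with its nowhere vanishing section and, in the affine case, its summand~$V$. The connection extends over the image of~$E$ by Hartogs' theorem.
\end{proof}

Conversely, branched connections pull back under blow-ups. Conditions on curvature and torsion are preserved in both directions. \emph{From now on $X$ is minimal and non-projective.} It is then an elliptic surface all of whose curves lie in fibers, a torus, a K3 surface, or a surface of class~VII.

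\begin{prop}\label{prop:nonell}
If $X$ has a branched projective connection and $e(X)>0$, then $X$ is elliptic.
\end{prop}

\begin{proof}
Non-projective K3 surfaces have no branched projective connection by \cite{BD1}. An irreducible curve~$E$ with $K_X\cdot E<0$ is not null, so $E^2<0$ and $E$ is a $(-1)$-curve by adjunction. By minimality $K_X\cdot D\geq0$. Since $D-K_X$ is null, we get $K_X^2=K_X\cdot D\geq0$. This excludes class~VII, where $e(X)=-K_X^2$.
\end{proof}

\section{Elliptic surfaces}\label{sec:ell}

We recall from \cite[Chapter~V]{BHPV} and \cite[Chapters~I, II]{FM} what we need about a minimal elliptic surface $f\colon X\to C$.

\subsection{The base orbifold}

Let $g$ be the genus of~$C$ and $m_p$ the multiplicity of the fiber over~$p$. These multiplicities define an orbifold~$\cC$ with $\deg K_\cC=2g-2+\sum_p(1-1/m_p)$. A \emph{chart} at~$p$ is a small disc~$\Delta$ with coordinate~$t$ that maps to~$C$ with ramification index~$m_p$. The normalized pullback $X_\Delta$ is \'etale over~$X$, and all its fibers have a reduced component.

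Bundles on~$\cC$ and direct images under~$f$ are defined equivariantly in charts. A divisor on~$\cC$ has its coefficient at~$p$ in $\frac1{m_p}\bZ$, and its sections are those of its integral part on~$C$. For example, the integral parts of $K_\cC$ and $K_\cC^2$ are $K_C$ and $K_C^2(R)$. Serre duality holds on~$\cC$. So does Weil's theorem that an indecomposable bundle has a connection if and only if its degree is zero (\cite{We}, see also \cite{At}).

We have $K_X=f^*(K_\cC\otimes\lambda)$ and $12\deg\lambda=e(X)$. If $e(X)=0$, then $j$ is constant and all fibers have smooth reduction. If $e(X)>0$, then $\pi_1(X)$ is the orbifold fundamental group of~$\cC$. In this case $b_1(X)$ is even, so $X$ is K\"ahler and the class of a fiber is non-zero in $H^2(X,\bR)$.

\subsection{Semistable reduction}\label{sec:ss}

In a chart we let $t=s^d$ be the smallest base change such that the relatively minimal model~$X'$ over the $s$-disc is semistable. Thus $d>1$ exactly for the additive fibers. The group $\mu_d$ acts on~$X'$, and $X_\Delta$ is obtained from a resolution of $X'/\mu_d$ by contracting $(-1)$-curves. Invariant holomorphic forms near a point of~$X'$ extend holomorphically to this resolution (\cite{St}).

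The smooth fibers of~$X'$ are $\bC/(\bZ+\tau(s)\bZ)$, with coordinate~$w$. If the central fiber is singular, we let the period~$1$ be that of the vanishing cycle. In this case $X'$ is the quotient by $w\mapsto w+\tau$ of a surface whose central fiber is an infinite reduced chain of rational curves, and $dw$ has logarithmic poles along this chain.

A generator of~$\lambda$ pulls back to a unit times $s^{-a}dw$, where
\begin{equation}\label{eq:a}
a=0\ \text{ if } d=1\,,\qquad 0<a<d\ \text{ if } d>1\,.
\end{equation}
Explicitly, $a/d=\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56$ for the types $II$, $III$, $IV$, $I_b^*$, $IV^*$, $III^*$, $II^*$.

\section{Flat connections}\label{sec:flat}

We start with the constructions for $e(X)=0$. They are branched variants of the affine structures in \cite{IKO} and \cite{Mae}.

\begin{lemma}\label{le:azero}
If $e(X)=0$ and $X$ is not elliptic, then $X$ has a flat branched affine connection.
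\end{lemma}

\begin{proof}
The surface is a torus or of class~VII with $b_2=0$. In the second case it is an Inoue surface or a Hopf surface by Bogomolov's theorem (see \cite{Te}). Tori and Inoue surfaces are quotients of domains in~$\bC^2$ by affine groups.

For a Hopf surface $(\bC^2\smallsetminus0)/G$ the center of~$G$ contains a contraction. In suitable coordinates it is
\[\gamma(z,w)=(\alpha z+cw^m,\beta w)\,,\qquad 0<|\alpha|\leq|\beta|<1\,,\quad c(\alpha-\beta^m)=0\,,\]
see \cite{Ko}. The group~$G$ preserves the generalized eigenspaces of~$\gamma$ on $\cO(\bC^2)$, and the eigenvalues of~$\gamma$ on jets at the origin are the numbers $\alpha^i\beta^j$. If $\alpha=\beta^m$ for some $m\geq1$, then the generalized $\alpha$-eigenspace is spanned by $z$ and~$w^m$. Otherwise $z$ and~$w$ each span a generalized eigenspace. So $G$ acts linearly on $(z,w^m)$ or on $(z,w)$.
\end{proof}

\begin{lemma}\label{le:seifert}
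If $X$ is elliptic and $e(X)=0$, then $X$ has a flat branched projective connection. If moreover $K_X$ is equal in $H^2(X,\bR)$ to the class of an effective divisor, then $X$ has a flat branched affine connection.
\end{lemma}

\begin{proof}
Cover $C$ by small discs~$U_i$. The surface $f^{-1}(U_i)$ is the quotient of the product of a disc and an elliptic curve by a cyclic group, which acts by translations on the second factor. It thus has a fiber coordinate~$w_i$, well-defined up to additive constants. On overlaps
\[dw_j=\chi_{ij}\,dw_i+f^*\theta_{ij}\]
with roots of unity~$\chi_{ij}$. These define a unitary local system~$\chi$, and the $\theta_{ij}$ define a class in $H^1(C,K_C\otimes\chi)$. Adding functions on~$U_i$ to~$w_i$ changes $\theta_{ij}$ by an arbitrary coboundary. We also fix a non-constant map $[u_0:u_1]\colon C\to\bP^1$. Let $g_{ij}$ be the transition functions of the pullback of $\cO(1)$, so that $u^{(j)}=g_{ij}u^{(i)}$.

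Suppose the class is non-zero. Then $\chi$ is trivial by Serre duality. The class of $d\log g_{ij}$ spans $H^1(C,K_C)$, so we may assume $\theta_{ij}=c\,d\log g_{ij}$ with $c\neq0$. The maps $e^{-w_i/c}(u_0^{(i)},u_1^{(i)})$ now agree up to constant factors. They define a flat branched affine connection.

Suppose the class is zero. We may then assume that the $w_i$ differ by affine maps, and the maps $[u_0:u_1:u_0w_i]$ define a flat branched projective connection. The closed forms $dw_i\wedge d\overline w_i$ glue, so the fiber class is non-zero in $H^2(X,\bR)$. The hypothesis on~$K_X$ therefore gives an effective divisor~$Z$ on~$\cC$ with $\deg Z=\deg K_\cC$. The bundle $K_\cC^{-1}(Z)$ has a connection, and the canonical section of $\cO(Z)$ is a one-form with values in it. Its local primitives~$u$ differ by affine maps, and the maps $(u,w_i)$ define a flat branched affine connection.
\end{proof}

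\begin{proof}[Proof of Theorem~\ref{thm:flat} and Theorem~\ref{thm:aff}(i)]
The two lemmas give the existence statements. For a branched affine connection $c_1(V)=0$, so $K_X=D$ in $H^2(X,\bR)$.

It remains to exclude a flat branched projective connection if $e(X)>0$. By Proposition~\ref{prop:nonell} the surface is elliptic. For a general fiber~$F$ the map $\pi_1(F)\to\pi_1(X)$ is trivial, so the local maps to~$\bP^2$ glue to a map $F\to\bP^2$. It is non-constant by transversality, and $\cQ|_F$ is the pullback of $T_{\bP^2}$. Thus $\deg\cQ|_F>0$, which contradicts Proposition~\ref{prop:null}.
\end{proof}

\section{The connection in terms of periods}\label{sec:local}

In this section $X$ is elliptic with $e(X)>0$ and carries a branched projective connection.

\begin{lemma}\label{le:ext}
There are bundles $W_2$ and~$G_3$ on~$\cC$, of rank two and one, and an exact sequence
\begin{equation}\label{eq:ext}
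0\longrightarrow f^*W_2\longrightarrow\cH\longrightarrow f^*G_3\longrightarrow0\,,
\end{equation}
such that $f^*W_2$ contains the subbundle~$\cO_X$ of~\eqref{eq:euler}.
\end{lemma}

\begin{proof}
Let $\cH_2\subset\cH$ be the preimage of the saturation of $\phi(T_{X/C})$. By Proposition~\ref{prop:null} it is a subbundle, and the line bundles $\cH_2/\cO_X$ and $\cH/\cH_2$ are null. They are meromorphically isomorphic to $f^*\lambda^{-1}$ and $f^*K_C^{-1}$, so they are given by divisors supported in fibers. By Zariski's lemma they are pulled back from~$\cC$.

On a general fiber $\det\cH$ is trivial, so $\nabla$ lifts to a connection there. The sections $1$ and $\nabla_{\partial_w}1$ then trivialize~$\cH_2$ on this fiber. In a chart, the extension class of~$\cH_2$ is a section of the line bundle $R^1f_*\cO$. It vanishes generically, hence everywhere, and so $\cH_2$ is pulled back from~$\cC$.
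\end{proof}

The class of~\eqref{eq:ext} along the fibers is a section~$n$ of $\Hom(G_3,W_2)\otimes\lambda^{-1}$. If $n\neq0$, we let $G_1\subset W_2$ be the line subbundle containing its image and put $G_2=W_2/G_1$. We use local frames $e_1,e_2$ of~$W_2$ and $e_3$ of~$G_3$, where $e_1$ generates~$G_1$ if $n\neq0$.

Consider a chart with smooth fibers. The homomorphism from the period lattice to~$\bZ$ with $1\mapsto0$ and $\tau\mapsto1$ gives a generator of $R^1f_*\cO$, which we identify with $dw^{-1}$. We write $n(t)$ for the coefficient of~$n$ and put $N=n(t)E_{13}$, where $E_{13}$ is the elementary matrix. Sections of~$\cH$ are then $\bC^3$-valued functions with
\[y(t,w+1)=y(t,w)\,,\qquad y(t,w+\tau)=(1+N)\,y(t,w)\,.\]
The determinant is trivial, so we may write $\nabla=d+A\,dw+B\,dt$. A prime denotes the derivative in~$t$. The next lemma holds for every connection on a bundle of this form.

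\begin{lemma}\label{le:eqs}
The matrices $A$ and~$B$ depend only on~$t$. If $n=0$, then $\tau'A=0$. If $n\neq0$, then
\begin{gather}
A_{21}=A_{31}=A_{32}=B_{31}=0\,,\qquad\tau'A_{ii}=0\quad(i=1,2,3)\,,\label{eq:zero}\\
\tau'A_{12}=nB_{32}\,,\qquad\tau'A_{23}=-nB_{21}\,,\label{eq:sub}\\
n'+\tau'A_{13}=n(B_{33}-B_{11})\,.\label{eq:top}
\end{gather}
\end{lemma}

\begin{proof}
Both matrices have period~$1$ in~$w$. Since $N^2=N'N=0$, compatibility with $w\mapsto w+\tau(t)$ reads
\begin{align*}
A(w+\tau)&=(1+N)A(w)(1-N)\,,\\
B(w+\tau)+\tau'A(w+\tau)&=(1+N)B(w)(1-N)-N'\,.
\end{align*}
Conjugation by $1+N$ is unipotent and $e^{2\pi i\ell\tau}\neq1$ for $\ell\neq0$. Hence the non-constant Fourier coefficients of~$A$ vanish, and then so do those of~$B$. The equations become
\[[N,A]=0\,,\qquad N'+\tau'A=[N,B]-NBN\,.\]
This settles the case $n=0$. If $n\neq0$, the first equation gives $A_{21}=A_{31}=A_{32}=0$ and $A_{11}=A_{33}$. The diagonal of the second gives $\tau'A_{11}=nB_{31}=-\tau'A_{33}$ and $\tau'A_{22}=0$. This proves~\eqref{eq:zero}. The entries above the diagonal give \eqref{eq:sub} and~\eqref{eq:top}.
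\end{proof}

\begin{cor}\label{cor:dich}
We have $n=0$ if and only if $j$ is constant. If $n\neq0$, then $B_{32}\neq0$.
\end{cor}

\begin{proof}
The section $1$ of~$\cH$ is a function $y(t)$ with values in $\langle e_1,e_2\rangle$. Transversality says that $y$, $Ay$ and $y'+By$ are generically independent. If $n=0$, this forces $A\neq0$ and so $\tau'=0$. If $n\neq0$, it forces $B_{32}\neq0$ by~\eqref{eq:zero}, and so $\tau'\neq0$ by~\eqref{eq:sub}.
\end{proof}

\section{Fibrations with constant $j$-invariant}\label{sec:const}

\subsection{The uniformizing bundle}\label{sec:oper}

Our projective connections are modifications of a classical flat bundle, the symmetric square of the indigenous bundle of \cite{Gu}. Suppose that $\deg K_\cC>0$ and write $\cC=\bH/\Gamma$, with coordinate~$t$ on~$\bH$. The group~$\Gamma$ acts on the vector fields $p(x)\partial_x$, where $p$ is a polynomial of degree at most two. This defines a flat bundle~$U$ of rank three on~$\cC$. We put
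\[v(t)=(x-t)^2\,,\qquad\ep(t)\colon p\longmapsto p(t)\,v(t)\,.\]
From $(\gamma x-\gamma t)^2=\gamma'(x)\gamma'(t)(x-t)^2$ we get $\ep(\gamma t)=\gamma'(t)^2\,\gamma\,\ep(t)\gamma^{-1}$. Hence $\ep$ spans a subbundle $K_\cC^2\subset\End U$, in which $\ep$ corresponds to~$dt^2$. The pair $\ep,\ep'$ spans an extension of~$K_\cC$ by this subbundle, in which $\ep'$ maps to~$dt$. Since $\ep'(p)=p'(t)v+p(t)v'$, we have
\begin{equation}\label{eq:eps}
\ep^2=\ep\ep'=\ep'\ep=0\,,\qquad\ker\ep=\langle v,v'\rangle\,,\qquad\ep'(v)=0\,,\qquad\ep'(v')=-2v\,.
\end{equation}

\subsection{Projective connections}

Suppose that $j$ is constant and $e(X)>0$. The form $dw^{12}$, computed for a fixed period lattice, is a section of~$\lambda^{12}$, so $\deg\lambda=\sum a/d$. Hence $M=\lambda^{-1}(\Sa)$ has degree $\sum_{\Sa}(1-a/d)$, which is a positive integer.

\begin{lemma}\label{le:split}
On $\cC$ there is a splitting $f_*\Omega^1_X\cong K_\cC\oplus M^{-1}$. The second projection is the restriction to the fibers.
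\end{lemma}

\begin{proof}
Here $X'$ is a product, and we may assume that $\mu_d$ acts linearly on $(s,w)$. The one-forms on~$X_\Delta$ are the invariant one-forms on~$X'$. They are generated by $dt$ and~$dw$ if $d=1$, and by $dt$ and $s^{d-a}dw$ otherwise. So $f_*\Omega_X^1$ is an extension of $\lambda(-\Sa)=M^{-1}$ by~$K_\cC$. It splits because $H^1(\cC,K_\cC\otimes M)=0$.
\end{proof}

Let $\theta\in H^0(X,\Omega_X^1\otimes f^*M)$ be such a splitting. Given a branched projective connection, Corollary~\ref{cor:dich} shows that $\cH=f^*W$ for a bundle~$W$ on~$\cC$. Thus
\begin{equation}\label{eq:dec}
\nabla=f^*\nabla^0+A\,\theta\,,\qquad A\in H^0(\cC,\End W\otimes M^{-1})\,,
\end{equation}
where $\nabla^0$ is a $\PGL$-connection on~$W$ and $A$ has trace zero. By transversality $A\neq0$. The coefficients of the characteristic polynomial of~$A$ are sections of negative powers of~$M$, so $A$ is nilpotent.

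\begin{proof}[Proof of Theorem~\ref{thm:proj} for constant $j$]
Condition (i) says that $K_\cC^2\otimes M^{-1}$ has a non-zero section~$q$. If it holds, then $\deg K_\cC>0$ and we may view $q$ as a section of $\End U\otimes M^{-1}$. We equip $f^*U$ with the connection $d+q\,\theta$. Choose a meromorphic section~$y$ of~$U$ such that $y$, $\ep(y)$ and~$y'$ are independent at some point. This is possible since we may prescribe its one-jet. The line subbundle spanned by~$y$ gives a generically transverse section of $\bP(f^*U)$.

Conversely, suppose that there is a branched projective connection and that (i) fails. Put $\mu=\deg M\geq1$, $r=\deg R$ and $\delta=4g-4+r$. By Riemann--Roch
\begin{equation}\label{eq:rr}
\delta-\mu\leq g-1\,.
\end{equation}
This implies $2\mu>\delta$. Indeed, otherwise $1\leq\mu\leq\delta-\mu\leq g-1$, so $g\geq2$ and $\delta\leq2g-2$, which is absurd. Consequently $K_\cC^2\otimes M^{-i}$ has no sections for any $i\geq1$. Taking squares shows the same for $K_\cC\otimes M^{-i}$.

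Let $A^i$ be the last non-zero power of~$A$. It has rank one, so locally $A^i=x\otimes\psi$ with a vector~$x$ and a covector~$\psi$ such that $\psi(x)=0$. Let $\partial$ be the covariant derivative in~$t$ for a local lift of~$\nabla^0$. The expression $\psi(\partial x)\,dt$ defines a section of $K_\cC\otimes M^{-i}$, so it vanishes. Then $\psi(\partial^2x)\,dt^2$ defines a section of $K_\cC^2\otimes M^{-i}$, so it vanishes too.

The parallel subbundles of $W$ and~$W^\vee$ generated by $x$ and~$\psi$ therefore annihilate each other. Their tensor product is a parallel subbundle $E\subset\End W$ of rank at most two and of degree zero. The saturation~$P$ of the image of $A^i\colon M^i\to E$ has degree at least~$\mu$. So $P$ is not parallel and $E$ has rank two. The second fundamental form $P\to K_\cC\otimes E/P$ now gives $2\mu\leq\deg K_\cC$.

If $g\geq1$, then $\deg K_\cC\leq2g-2+r\leq\delta$, contradicting $2\mu>\delta$. If $g=0$, then $r>0$ and $\deg K_\cC<r-2$. Hence $2\mu\leq r-3=\delta+1\leq\mu$ by~\eqref{eq:rr}, again a contradiction.
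\end{proof}

\subsection{Affine connections}\label{sec:aff}

\begin{proof}[Proof of Theorem~\ref{thm:aff}(ii) for constant $j$]
For a branched affine connection we have $V=f^*W$ by Corollary~\ref{cor:dich}, where $W$ now has rank two. As in~\eqref{eq:dec} the bundle~$W$ has a connection. By Lemma~\ref{le:split} the map~$\phi$ is the same as an injection of sheaves $K_\cC^{-1}\oplus M\to W$. Conversely, such an injection into a rank two bundle with a connection defines a branched affine connection.

Given such an injection, let $P=M(Z_1)$ be the saturation of~$M$ and write $W/P=K_\cC^{-1}(Z_2)$, with $Z_1$ and~$Z_2$ effective. Since $\deg P>0$, the second fundamental form of~$P$ is non-zero. Its zero divisor~$Z_3$ satisfies $M(Z_1+Z_3)\cong\cO(Z_2)$. For $Z=2Z_1+Z_3$ we get $M(Z)\cong\cO(Z_1+Z_2)$. This bundle has degree $\deg K_\cC-\deg M$ because $\deg W=0$. So $Z$ is as required.

Given $Z$, put $Q=K_\cC^{-1}\otimes M(Z)$, which has degree $-\deg M$. The space $H^1(\cC,\Hom(Q,M))$ is dual to $H^0(\cC,\cO(Z))\neq0$, so there is a non-split extension~$W$ of $Q$ by~$M$. It is indecomposable, since $M$ would have to be the summand of larger degree. By Weil's theorem $W$ has a connection. A non-zero section of $M(Z)$ is a map $K_\cC^{-1}\to Q$, and this map lifts to~$W$ because $H^1(\cC,K_\cC\otimes M)=0$.
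\end{proof}

\section{Fibrations with non-constant $j$-invariant}\label{sec:nonconst}

\subsection{The condition in charts}

Suppose that $j$ is non-constant. In the notation of Section~\ref{sec:ss} let $k=\ord_s(d\tau/ds)$. Thus $k=-1$ at the poles of~$j$ and $k\geq0$ elsewhere. We call a point of~$\cC$ \emph{special} unless $d=1$ and $k=0$. The Kodaira--Spencer form $\kappa=d\tau/dw^2$ is a meromorphic section of $K_\cC\otimes\lambda^{-2}$, and
\begin{equation}\label{eq:ordtau}
\ord_s(d\tau/dt)=k+1-d\,.
\end{equation}

\begin{lemma}\label{le:reform}
Condition (ii) of Theorem~\ref{thm:proj} holds if and only if $K_\cC^2\otimes\lambda^{-1}$ has a non-zero holomorphic section $q=\nu(s)\,dt^2/dw$ with $\ord_s\nu\geq k+1$ at all special points.
\end{lemma}

\begin{proof}
We compare $q$ with the meromorphic section $\sigma=q/\kappa$ of $K_\cC\otimes\lambda$. Let $o$ be the order of~$\sigma$ in a chart. By~\eqref{eq:ordtau}
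\[\ord_s\nu=k+1+d(o-1)-a\,.\]
In view of~\eqref{eq:a}, the inequality $\ord_s\nu\geq k+1$ means $o\geq2$ at the additive fibers and $o\geq1$ at the other special points. At a multiple fiber every holomorphic section of $K_\cC\otimes\lambda$ has $o\geq1$. At the non-special points $\ord_s\nu=o$. Finally $\ord_s\nu\equiv a$ modulo~$d$, so $\ord_s\nu\geq0$ implies $\ord_s\nu\geq a$, which means that $q$ is holomorphic.
\end{proof}

\subsection{Necessity}\label{sec:nec}

Suppose that $X$ has a branched projective connection. By Corollary~\ref{cor:dich} the class $n\in H^0(\cC,\Hom(G_3,G_1)\otimes\lambda^{-1})$ is non-zero. By~\eqref{eq:zero} the second fundamental forms of $f^*G_1$ and~$f^*W_2$ reduce to maps $f^*G_i\to\Omega^1_X\otimes f^*G_{i+1}$ for $i=1,2$. In our frames they have the form $\beta_i(t)\,dt$, where $\beta_1=B_{21}$ and $\beta_2=B_{32}$ in a chart with smooth fibers. The $\beta_i$ are holomorphic in every chart, since the central fiber has a reduced component. We thus obtain sections
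\[b_i\in H^0\bigl(\cC,K_\cC\otimes\Hom(G_i,G_{i+1})\bigr)\,,\qquad b_2\neq0\,.\]
We write $n(s)$ for the coefficient of~$n$ with respect to $dw^{-1}$, so $\ord_sn\geq a$.

\begin{lemma}\label{le:orders}
At a special point either $\ord_sn\geq k+1$, or $d=1$, $k\geq1$ and both $\beta_i$ vanish to order at least~$k$.
\end{lemma}

\begin{proof}
This is clear for $k=-1$. For $k\geq0$ the family~$X'$ is smooth. Pull back $\cH$ to a blow-up of~$X'$ that dominates~$X_\Delta$. Blowing up does not change $H^1(\cO)$, so the extension~\eqref{eq:ext} descends to~$X'$, with class~$n(s)$. The connection descends by Hartogs' theorem. Hence Lemma~\ref{le:eqs} applies on~$X'$ with the coordinate~$s$.

If $n(0)=0$, then $n'-n(B_{33}-B_{11})$ has order $\ord_sn-1$. By~\eqref{eq:top} this order is at least~$k$. If $n(0)\neq0$, then $a=0$. So $d=1$ and $k\geq1$, and the claim follows from~\eqref{eq:sub}.
\end{proof}

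\begin{lemma}\label{le:b1}
The section $b_1$ is non-zero.
\end{lemma}

\begin{proof}
Otherwise $f^*G_1$ is parallel and $\Hom(\cH/f^*G_1,f^*G_1)$ has a connection. Since the fiber class is non-zero, this gives $2\deg G_1=\deg G_2+\deg G_3$. From $n\neq0$ we get
\[\deg G_1-\deg G_3-\deg\lambda\geq0\,.\]
Next, $nb_2/\kappa=n\beta_2\,(dt/d\tau)\,dw$ is a non-zero meromorphic section of $\Hom(G_2,G_1)\otimes\lambda$. By~\eqref{eq:ordtau} and Lemma~\ref{le:orders} it is holomorphic, and it vanishes wherever $\ord_sn\geq k+1$. In particular it vanishes at the poles of~$j$. Thus
\[\deg G_1-\deg G_2+\deg\lambda>0\,.\]
Adding the two inequalities gives a contradiction.
\end{proof}

The section $q=nb_2b_1$ of $K_\cC^2\otimes\lambda^{-1}$ is therefore non-zero. It satisfies the condition of Lemma~\ref{le:reform} by Lemma~\ref{le:orders}, since $2k\geq k+1$ for $k\geq1$. This proves that (ii) is necessary.

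\begin{proof}[End of the proof of Theorem~\ref{thm:aff}]
By Theorem~\ref{thm:flat} and Proposition~\ref{prop:nonell} it remains to exclude a branched affine connection when $j$ is non-constant. If $\cH=\cO_X\oplus V$, then \eqref{eq:ext} is the direct sum of~$\cO_X$ and an extension with middle term~$V$. Hence $f^*G_1\subset V$. Since $b_1$ and~$b_2$ are non-zero, no proper parallel subbundle of~$\cH$ contains~$f^*G_1$. But $V$ is parallel.
\end{proof}

\subsection{The construction}

Let $q$ be as in Lemma~\ref{le:reform} and view $\sigma=q/\kappa$ as a two-form on~$X$. The existence of~$q$ shows $2\deg K_\cC\geq\deg\lambda>0$, so the bundle~$U$ of Section~\ref{sec:oper} is defined. We take all charts in~$\bH$, and we write $t-t_0=s^d$ in a chart with center~$t_0$. Let $\cS$ be the sheaf of vector spaces on~$X$ defined as the cokernel of the injective map
\[\cO_X\,\ep\longrightarrow\Omega_X^1\,\ep+\Omega_X^1\,\ep'\,,\qquad u\ep\longmapsto d(u\ep)=du\,\ep+u\,dt\,\ep'\,.\]
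We use the same definition on~$X'$ and on the other smooth surfaces over a chart. For a section of~$\cS$ locally represented by $\zeta\ep+\eta\ep'$, the two-form $\eta\wedge dt$ is well-defined. We call it the \emph{symbol} of the section.

\begin{lemma}\label{le:locsol}
Over a neighborhood of each fiber the sheaf~$\cS$ has a section with symbol~$\sigma$.
\end{lemma}

\begin{proof}
We first work on~$X'$. Put $N=\nu(s)\,\ep(t)$ and consider
\[\alpha=-\frac{dN/ds}{d\tau/ds}\,dw\]
on the covering of~$X'$ where $dw$ is defined. This form is holomorphic. For $k=0$ that is clear, and for $k\geq1$ it follows from $\ord_s\nu\geq k+1$. For $k=-1$ the coefficient is divisible by~$s$, and $s\,dw$ is holomorphic. The map $w\mapsto w+\tau$ changes $\alpha$ by $-dN$, so $\alpha$ defines a section of~$\cS$ on~$X'$. Its symbol is $\nu\,(dt/d\tau)\,dt\wedge dw=\sigma$.

If the fiber is multiple, we average this section over the deck group of the \'etale map from~$X_\Delta$ to its image in~$X$. If the fiber is additive, we average it over~$\mu_d$. Near each point of~$X'$ the result has a representative that is invariant under the stabilizer. It therefore defines a section of~$\cS$ on the resolution of $X'/\mu_d$. Finally, a $(-1)$-curve has a neighborhood with $H^1(\cO)=0$. There the section has a single representative, which descends to the blow-down by Hartogs' theorem. We arrive at a section on~$X_\Delta$. None of these steps changes the symbol.
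\end{proof}

\begin{lemma}\label{le:glue}
The sheaf $\cS$ has a global section with symbol~$\sigma$.
\end{lemma}

\begin{proof}
Cover $\cC$ by neighborhoods as in Lemma~\ref{le:locsol} whose pairwise intersections contain no special points. On an intersection the difference of the two sections has symbol zero. Locally it is thus represented by a form with $\eta=u\,dt$. Subtracting $d(u\ep)$ shows that it has a unique representative of the form~$\zeta\ep$.

By uniqueness $\zeta$ is defined on neighborhoods of entire fibers. Since $\tau$ is non-constant, such a one-form is pulled back from the base. The differences therefore form a cocycle with values in~$K_\cC^3$. Since $H^1(\cC,K_\cC^3)=0$, we can make the local sections agree by adding terms $h(t)\,dt\,\ep$. These terms have symbol zero.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:proj}]
Represent the section of Lemma~\ref{le:glue} by forms~$\alpha_i$ on an open cover of~$X$, with $\alpha_i-\alpha_j=d(u_{ij}\ep)$. The automorphisms $g_{ij}=1+u_{ij}\ep$ of~$f^*U$ form a cocycle. By~\eqref{eq:eps}
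\[g_{ij}\alpha_ig_{ij}^{-1}-dg_{ij}\,g_{ij}^{-1}=\alpha_i-d(u_{ij}\ep)=\alpha_j\,.\]
Hence the connections $d+\alpha_i$ define a connection~$\nabla$ on the bundle~$\widetilde U$ obtained by regluing $f^*U$ with the~$g_{ij}$.

The $g_{ij}$ are the identity on $\ker\ep$, so $f^*\ker\ep$ is a subbundle of~$\widetilde U$. Choose a line subbundle of $\ker\ep$ on~$\cC$ that is different from $\langle v\rangle$. Near a general point it is spanned by $y=v'+c(t)v$. By~\eqref{eq:eps}
\[\nabla y=(v''+cv'+c'v)\,dt-2v\,\eta\,.\]
The vectors $y$, $v$ and $v''+cv'+c'v$ are independent, and $\eta\wedge dt=\sigma\neq0$. So the line subbundle gives a generically transverse section of $\bP(\widetilde U)$.
\end{proof}

\section{Normal and torsion-free connections}\label{sec:normal}

On a surface, a branched projective connection is \emph{normal} if its curvature takes values in $\Hom(\cQ,\cO_X)\subset\End\cH$. The curvature is then nilpotent.

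\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Theorems~\ref{thm:flat} and~\ref{thm:aff}(i) and Proposition~\ref{prop:nonell}, it suffices to show that a non-projective minimal elliptic surface with $e(X)>0$ has no such connection. In the notation of Section~\ref{sec:local} the curvature is $(A'+[B,A])\,dt\wedge dw$.

Suppose that $j$ is non-constant. Then there is no branched affine connection. For a projective one, $A$ is strictly upper triangular by~\eqref{eq:zero}. So the curvature has trace zero, and by~\eqref{eq:sub} its last row is $(0,0,-n\beta_1\beta_2/\tau')$. It is thus not nilpotent.

Suppose that $j$ is constant and that the projective connection is normal. Near a general point choose a frame with $B=0$ and take $A$ nilpotent. Let $y(t)$ be the section~$1$, so $y$, $Ay$ and~$y'$ are independent. Normality gives $A'=y\otimes\psi$ for a covector~$\psi$, and $\psi\neq0$ by Theorem~\ref{thm:flat}. Hence
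\[(A^2)'=Ay\otimes\psi+y\otimes\psi A\]
is non-zero, and $A$ has rank two. Differentiating $A^3=0$ gives
\[A^2y\otimes\psi+Ay\otimes\psi A+y\otimes\psi A^2=0\,.\]
So $y$, $Ay$ and $A^2y$ are dependent. This forces $A^2y=0$ and then $\psi A=0$. Thus $\ker\psi=\ker A^2$ and $(A^2)'$ vanishes on $\ker A^2$. This plane is therefore constant. It contains $y$, $Ay$ and~$y'$, a contradiction.

Finally consider a branched affine connection with $j$ constant, in the notation of Section~\ref{sec:aff}. The derivative along the fibers is a map $A\colon W\to W\otimes M^{-1}$. Its image lies in $P\otimes M^{-1}$, since both $P$ and~$W/P$ have larger degree than $(W/P)\otimes M^{-1}$. Locally $\phi=x_1(t)\,dt+x_2(t)\,dw$, where $x_2$ generically spans~$P$. The torsion is $(\nabla_{\partial_t}x_2-Ax_1)\,dt\wedge dw$. Modulo~$P$ this is given by the second fundamental form of~$P$, which is non-zero.
\end{proof}

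\section{Examples: Double covers of K3 surfaces}\label{sec:ex}

We show that both cases of Theorem~\ref{thm:proj} occur. Generically finite covers preserve the algebraic dimension, so covers of a non-projective surface are non-projective.

\subsection{Covers of a Kummer surface}

Take a two-dimensional torus of algebraic dimension one. Its Kummer surface is non-projective and has an elliptic fibration over~$\bP^1$ with constant~$j$, four fibers of type~$I_0^*$ and Hodge bundle $\cO(2)$. Let $\pi\colon C\to\bP^1$ be a double cover of genus~$g$ that is unramified over these four points, and let $X_g$ be the pullback. It has eight fibers of type~$I_0^*$ and no multiple fibers, and
\[e(X_g)=48\,,\qquad K_C=\pi^*\cO(g-1)\,,\qquad M=\pi^*\cO(2)\,.\]
The bundle $K_C^2\otimes M^{-1}=\pi^*\cO(2g-4)$ has a non-zero section exactly for $g\geq2$. Since $M$ is effective of degree four, the condition in Theorem~\ref{thm:aff}(ii) reduces to $2g-10\geq0$. This gives Table~\ref{tab} and Corollary~\ref{cor:no}.

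The construction of the affine connection does not use that $X_g$ is non-projective. We may thus start with a product of two elliptic curves and obtain, for $g\geq5$, a projective surface with a branched affine connection. It has no flat one, because the local maps to~$\bC^2$ would glue to a non-constant holomorphic map on a general fiber.

\subsection{Covers of a K3 surface with nodal fibers}

Take an elliptic K3 surface with $24$ fibers of type~$I_1$ that is not projective. Such surfaces are obtained by twisting a general Weierstrass fibration by a non-torsion element of its analytic Tate--Shafarevich group (see \cite[Chapter~I]{FM}). Let $C\to\bP^1$ be a double cover whose branch locus contains $\Sn$ and~$\Sc$, and let $X$ be the minimal resolution of the pullback.

The surface~$X$ has $24$ fibers of type~$I_2$, and all its special points are ramification points of the cover. The pullback of the two-form of the K3 surface vanishes along the fibers over these points. So $X$ satisfies condition (ii) of Theorem~\ref{thm:proj}. It has a branched projective connection, but neither a flat one nor a branched affine connection.

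\end{document}
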